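# After a superfluid harmonic dam breaks: Exact lifespan of the flow and annihilation of sonic horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dry-bed dam break of a superfluid in a harmonic trap of period $T$ is analyzed across the whole rarefaction region, in Thomas-Fermi hydrodynamics with polytropic exponent $\gamma$. For $7/5\le\gamma<3$, the flow is proved to stay shock-free until exactly $T/(\gamma+1)$, when its gradient diverges at the vacuum point. For $3/2\le\gamma<3$, the sonic horizon that leaves the dam and a second one born at $T/4$ are proved to be the two ends of one smooth space-time arc. Annihilation occurs before $T/(2\sqrt{\gamma+1})$. For the one-dimensional Gross-Pitaevskii equation of state this bound is $T/\sqrt{12}$, and a new pair of horizons is shown to form before $T/3$.

---

A sonic horizon (SH) is a point where a flow is exactly as fast as sound. Since Unruh related such points to black holes [1], they have been realized in Bose-Einstein condensates (BECs) [2,3]. Recent theory has turned to dynamical horizons, including those produced by dam breaks without an axial trap [4] and by merging vortices [5].

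Sharan *et al.* [6] observed an accelerating SH after releasing a BEC from one half of a harmonic trap. Their three-dimensional (3D) simulations predicted that two more SHs appear and that two of the three annihilate. They also found an exact solution, singular at $T/3$, that fits the computed flow near the vacuum point. The rest of the flow was approximated by matched quadratic profiles.

Sharan, Sprenger, Ilan, and Hoefer [7] later obtained this *run-up solution* from a perturbation series and identified it as the leading term of a wave-front expansion of the kind developed by Camassa *et al.* [8]. They note that the interior of the rarefaction region still lacks a complete description. The free-fermion case $\gamma=3$ is exactly solvable [9], and rarefaction waves bordering vacuum have been studied in multidimensional gas dynamics [10]. To our knowledge, no earlier work proves that the interacting trapped flow survives until the run-up solution becomes singular, or that its horizons annihilate.

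In this Letter, we prove both statements, bound the annihilation time in closed form, and find a second generation of horizons. The method is to derive inequalities that the full solution must obey. Complete proofs are given in the End Matter.

We measure time in units of the inverse trap frequency $1/\omega_x$, so that $T=2\pi$. Density is scaled by its initial peak value, velocity by the corresponding sound speed $s_0$, and length by $s_0/\omega_x$. Without quantum pressure, the line density $n$ and velocity $u$ obey

$$
\partial_t n+\partial_x(nu)=0,\qquad \partial_t u+u\,\partial_x u+n^{\gamma-2}\partial_x n=-x. \tag{1}
$$

The one-dimensional (1D) Gross-Pitaevskii model of Ref. [6], like shallow water, has $\gamma=2$. A cigar-shaped BEC with a Thomas-Fermi radial profile has $\gamma=3/2$ [11], and a cigar-shaped unitary Fermi gas has $\gamma=7/5$ [12]. We abbreviate

$$
k=\frac{\gamma-1}{2},\quad p=\frac{\gamma+1}{4},\quad q=1-p,\quad \lambda=\frac qp,\quad \nu=\sqrt k,\quad \Omega=\sqrt p .
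$$

For $1<\gamma<3$ these satisfy $p-q=k$ and $\nu<p<\Omega<1$. The sound speed is $c=n^k$. Initially the fluid is at rest, with $c^2=1-kx^2$ on $-1/\nu<x<0$ and vacuum elsewhere.

The Riemann invariants $R_\pm=u\pm c/k$ diagonalize Eq. (1):

$$
D_\pm R_\pm=-x,\qquad D_\pm=\partial_t+v_\pm\partial_x,\qquad v_\pm=u\pm c=pR_\pm+qR_\mp . \tag{2}
$$

A *slow* SH is a zero of $v_-$ with $n>0$, and a *fast* SH is such a zero of $v_+$. The rarefaction region, or fan, lies between the wet edge and the vacuum point,

$$
x_l(t)=-\frac{\sin\nu t}{\nu},\qquad x_r(t)=\frac{\sin t}{k}.
$$

The run-up solution of Refs. [6,7] extends to general $\gamma$ as

$$
R_+^0=\frac{k^{-1}\cos qt-x\sin pt}{\cos pt},\qquad R_-^0=\frac{x\cos pt-k^{-1}\sin qt}{\sin pt}. \tag{3}
$$

It does not join the fluid at rest, so it does not solve the dam-break problem. Our first result relates it to the flow that does.

**Theorem 1 (lifespan).** *Let $7/5\le\gamma<3$ and*

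$$
t_*=\frac{\pi}{2p}=\frac{T}{\gamma+1}.
$$

*The dam-break problem has a centered rarefaction solution that is continuous for $0<t<t_*$. It is undisturbed for $x<x_l$, smooth with $n>0$ for $x_l\le x<x_r$, and empty for $x\ge x_r$. Throughout the fan,*

$$
\partial_xR_+>-\tan pt,\qquad \partial_xR_-<\cot pt. \tag{4}
$$

*Both slopes are bounded in the fan on compact subintervals of $0<t<t_*$. As $x\to x_r$ they tend to the right-hand sides of Eq. (4), and*

$$
R_\pm-R_\pm^0=O\big((x_r-x)^{1+1/k}\big). \tag{5}
$$

*The first gradient catastrophe therefore occurs at exactly $t_*$.*

For $\gamma=2$ the error in Eq. (5) is cubic, so the true profiles have no quadratic term at the vacuum point. Integrating Eq. (4) from $x_r$ also shows that the run-up density is an upper bound everywhere in the fan. The catastrophe at $t_*$ is distinct from the divergence of the depth at $T/4$ that Ref. [7] finds for a reservoir of infinite mass.

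The proof rests on the weighted slope deviations

$$
P=\sin pt+\cos pt\;\partial_xR_+,\qquad Q=\cos pt-\sin pt\;\partial_xR_- ,
$$

which vanish for the run-up solution. Differentiating Eq. (2) gives the exact balance laws

$$
\partial_tP+\partial_x(v_+P)=-qQ,\qquad \partial_tQ+\partial_x(v_-Q)=qP. \tag{6}
$$

The wet edge supplies positive $P$. This generates $Q$, which in turn removes $P$. We show that the removal cannot exhaust the supply before $t_*$.

Our second result describes the horizons. It involves the geometric mean of $T/4$ and $t_*$,

$$
t_\Omega=\frac{\pi}{2\Omega}=\frac{T}{2\sqrt{\gamma+1}} .
$$

**Theorem 2 (annihilation).** *Let $3/2\le\gamma<3$. Throughout the fan,*

$$
u-c<\Omega x\cot\Omega t\qquad\text{for }0<t\le t_\Omega. \tag{7}
$$

*During this time interval the following hold.*

*a) The slow SHs form a single smooth arc $t=t_H(x)$, $0<x<1/k$. It runs from the dam, $(x,t)=(0,0)$, to the turning point of the vacuum edge, $(1/k,T/4)$.*

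*b) At least until $\tan t\,\tan pt$ reaches $1/q$, there is exactly one SH, and it moves downstream. Its position is*

$$
x_{\rm SH}=C_\gamma t^3+O(t^4),\qquad C_\gamma=\frac{\lambda}{3}\Big[(1+p)(2p)^{-1/k}-p\Big]>0. \tag{8}
$$

*c) There is no fast SH for $t\le T/4$. At $T/4$, exactly one slow and one fast SH emerge from the vacuum point.*

*d) The arc has its maximum $t_a$ at an interior point, and*

$$
\frac T4<t_a<\frac{T}{2\sqrt{\gamma+1}}. \tag{9}
$$

*There are at least two slow SHs for $T/4<t<t_a$ and none for $t_a<t\le t_\Omega$.*

The frequency $\Omega$ has a simple origin. By Eq. (2), a slow sound ray obeys $\ddot x+\Omega^2x=qD_-R_+$, and a slow SH is a turning point of such a ray. We show that $R_+$ decreases along a ray that is being swept downstream. The ray must then turn within a quarter period of an oscillator of frequency $\Omega$.

The slow horizons do not stay absent.

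**Theorem 3 (second pair).** *For $\gamma=2$, there are again at least two slow SHs at all times sufficiently close to, and below, $T/3$. A new pair is therefore created between $T/\sqrt{12}$ and $T/3$.*

The new supersonic region includes fluid near the wet edge, on the side of the trap that was initially filled. It is not among the horizons reported in Ref. [6].

For the trap of Ref. [6], $\omega_x=2\pi\times2.45$ Hz, the theorems give the following values.

| $\gamma$ | $C_\gamma$ | Annihilation time | Lifespan |
|---|---|---|---|
| $2$ | $1/324$ | $102.0\text{ ms}<t_a<117.9\text{ ms}$ | $136.1$ ms |
| $3/2$ | $203/25000$ | $102.0\text{ ms}<t_a<129.1\text{ ms}$ | $163.3$ ms |

The 3D simulation of Ref. [6] found annihilation at about 117 ms, inside both windows. This is only a consistency check, since that simulation includes transverse motion and a barrier of finite width. For $\gamma=2$, part b) holds up to 80 ms, which covers the measured times. In physical units Eq. (8) then reads $x_{\rm SH}\simeq s_0\omega_x^2t^3/324$, so the acceleration of the horizon starts from zero and grows linearly.

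Two limitations remain. The theorems concern Eq. (1), and so omit dispersion. We also have not shown that $t_H$ has only one local maximum, so additional short-lived pairs on the same arc are not excluded. Any such pair must also disappear by $t_a$.

In summary, we determined the exact lifespan of the harmonic dam break, established the run-up solution as its limit at the vacuum point, and proved that its slow horizons annihilate within an explicit time window. The second pair of horizons could be sought with the barrier-pulse method of Ref. [6].

## References

[1] W. G. Unruh, Phys. Rev. Lett. **46**, 1351 (1981).

[2] O. Lahav *et al.*, Phys. Rev. Lett. **105**, 240401 (2010).

[3] J. Steinhauer, Nat. Phys. **12**, 959 (2016).

[4] L. M. Farrell *et al.*, *Quantum undular bores, rainbows, and event horizons in superfluid dam breaks*, arXiv:2609.32232.

[5] D. D. Solnyshkov, V. Paquelier, C. Balmisse, and G. Malpuech, *Analogue black hole merger in a polariton condensate*, arXiv:2603.01664.

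[6] S. Sharan, J. Gonzalez Sorribes, P. Sprenger, M. A. Hoefer, P. Engels, B. Ilan, and M. E. Mossman, *Breaking a superfluid harmonic dam*, arXiv:2503.23246.

[7] S. Sharan, P. Sprenger, B. Ilan, and M. A. Hoefer, *Dry dam-break over parabolic bathymetry*, arXiv:2607.13050.

[8] R. Camassa, R. D'Onofrio, G. Falqui, G. Ortenzi, and M. Pedroni, Stud. Appl. Math. (2022), doi:10.1111/sapm.12480.

[9] D. S. Dean, P. Le Doussal, S. N. Majumdar, and G. Schehr, *Nonequilibrium dynamics of noninteracting fermions in a trap*, arXiv:1902.02594.

[10] J. Jia and T. Luo, *Multi-dimensional centered rarefaction waves of gas dynamics with vacuum states*, arXiv:2610.18177.

[11] C. Menotti and S. Stringari, Phys. Rev. A **66**, 043610 (2002).

[12] J. A. Joseph, J. E. Thomas, M. Kulkarni, and A. G. Abanov, Phys. Rev. Lett. **106**, 150401 (2011).

[13] P. D. Lax, J. Math. Phys. **5**, 611 (1964).

[14] T.-T. Li and W.-C. Yu, *Boundary Value Problems for Quasilinear Hyperbolic Systems* (Duke University, 1985).

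[15] T.-T. Li, *Global Classical Solutions for Quasilinear Hyperbolic Systems* (Wiley/Masson, 1994).

[16] P. LeFloch and P.-A. Raviart, Ann. Inst. H. Poincaré Anal. Non Linéaire **5**, 179 (1988).

## End Matter

### Characteristic equations and short times

Write $a=\partial_xR_+$ and $b=\partial_xR_-$. Following Lax [13], we differentiate Eq. (2) to obtain Riccati equations along characteristics:

$$
D_+a=-1-pa^2-qab,\qquad D_-b=-1-pb^2-qab. \tag{10}
$$

Equation (2) also gives

$$
\begin{gathered}
D_+\ln n=-b,\qquad D_-\ln n=-a,\\
D_+v_+=-x+2qcb,\qquad D_+v_-=-x+2pcb,\qquad D_-v_-=-x-2qca .
\end{gathered}\tag{11}
$$

Slow characteristics leave the origin, and we label them by their initial speed $\xi\in[-1,1/k)$. At $t=0^+$ they carry $R_+=1/k$ and $c=(1-k\xi)/(2p)$. The wet edge is $\xi=-1$. On it, $u=0$, $c=\cos\nu t$, and the identity $D_-R_+=-x-2ca$ gives

$$
a=a_l(t)\equiv\nu^{-1}\tan\nu t .
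$$

We label fast characteristics by the time $\tau$ at which they leave the wet edge.

To stay away from vacuum, we first work in a *subfan* $-1\le\xi\le\xi_1<1/k$. We use two classical facts about strictly hyperbolic, genuinely nonlinear $2\times2$ systems with smooth sources [14,15]:

- Smooth compatible data on a characteristic determine a unique centered wave of prescribed strength for a short time. In it, $x$ and $R_\pm$ are smooth functions of $(t,\xi)$ up to $t=0$.
- The wave continues as long as the unknowns and their slopes stay bounded and the characteristic speeds stay separated.

As $t\to0$ in a subfan, smoothness gives $a=O(1)$ and $b=1/(pt)+O(1)$. The next order follows as in other generalized Riemann problems [16]. Along a fast characteristic, $n=(\tau/t)^{1/p}[1+O(t)]$ and $D_+a=-1-\lambda a/t+O(|a|)$, with $a(\tau)=\tau+O(\tau^3)$. Integration yields

$$
a=t\,[(1+p)n-p]+O(t^2). \tag{12}
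$$

Hence $P=(1+p)nt+O(t^2)$ is positive for small $t$, and $Q=O(t)$.

Now regard $t$ as a function of $(\tau,\xi)$. The spacings of the characteristics at fixed time are

$$
J_+=-\partial_\tau x|_t=2c\,\partial_\tau t,\qquad J_-=\partial_\xi x|_t=2c\,\partial_\xi t .
$$

They are positive and obey $D_\pm J_\pm=J_\pm\partial_xv_\pm$. With Eq. (11), this gives

$$
D_+\ln\partial_\tau t=p(a+b),\qquad \partial_\tau t=1\ \text{ at }\xi=-1. \tag{13}
$$

For $G=J_+P$ and $H=J_-Q$, Eq. (6) becomes

$$
\partial_\xi G=-qH\,\partial_\tau t,\qquad \partial_\tau H=qG\,\partial_\xi t. \tag{14}
$$

The data are $H=0$ at $\tau=0$ and, at $\xi=-1$,

$$
G=G_0(\tau)=\sin 2p\tau\left[\frac{\cos\nu\tau}{\cos p\tau}+\frac{\sin\nu\tau}{\nu\sin p\tau}\right].
$$

The bracket increases on $(0,t_*)$ because $\nu<p$. Therefore

$$
\int_0^\tau G_0\,d\tau'\le G_0(\tau)\,\frac{\tan p\tau}{2p}. \tag{15}
$$

### Derivation of Equation (4)

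Here $\gamma\ge7/5$, so $\lambda\le2/3$. Suppose that the subfan exists up to a time $t_1<t_*$ and that $P>0$ for $t<t_1$. Equation (14) gives $Q>0$, that is, $b<\cot pt$. We show that $P>0$ at $t_1$ as well, so that $P$ can never vanish.

*Lower bound on $b$ for $t\le\pi/2$.* While $b>0$, Eq. (10) shows that $a$ decreases wherever it is nonnegative, so $a\le a_l(t)<\tan t$. The difference $d=pb-\cot t$ obeys

$$
D_-d=-(pb+\cot t+qa)\,d+q(1-a\cot t).
$$

The source is positive, $d$ is bounded as $t\to0$, and the integrating factor vanishes like $t^2$. Thus $d>0$, which in turn keeps $b>0$. We obtain

$$
a\le a_l(t),\qquad b>\frac{\cot t}{p}\qquad(0<t\le\pi/2). \tag{16}
$$

*Lower bound on $b$ for $t\ge\pi/2$.* Put $z=t_*-t$ and $L=t_*-\pi/2=\pi\lambda/2$. Since $P\ge0$, we have $-a\le\cot pz\le1/(pz)$. Wherever $y=-b$ is nonnegative,

$$
D_-y\le1+py^2+\lambda y/z. \tag{17}
$$

The function $\bar y=(L^2-z^2)/(2z)$ vanishes at $t=\pi/2$ and satisfies $d\bar y/dt=1+\bar y/z$. It is a supersolution of Eq. (17) if $pL^2/2\le1-\lambda$. This condition reads $\pi^2\lambda^2\le8(1-\lambda^2)$ and holds for $\lambda\le2/3$. Hence $b\ge-\bar y$.

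Now fix a fast characteristic. Since $D_+a=-1$ where $a=0$, the slope $a$ vanishes at most once, at a time $t_0$. Until then $P>0$. For later times there are two cases.

*Case $t_0\ge\pi/2$.* After $t_0$, the function $w=-a$ obeys $D_+w\le1+pw^2+q\bar yw$. Because $z\bar y\le L^2/2<1$, we have $d\bar y/dt\ge1+\bar y^2$, and comparison gives $w\le\bar y$. Since $pz<\pi/4$, we also have $pz\bar y<\tfrac12<pz\cot pz$. Thus $w<\tan pt$, which means $P>0$.

*Case $t_0<\pi/2$.* On $[\tau,t_0]$ we have $0\le a\le a_l(t)\le p^{-1}\tan pt$ and $0<b<\cot pt$. Hence $0\le ab\le1/p$, and

$$
1+pa^2\le-D_+a\le(1+p^2a^2)/p .
$$

The right inequality gives $\arctan[pa_l(\tau)]\le t_0-\tau<\pi/2-\tau$, so $pa_l(\tau)<\cot\tau$. Since $\tau\le a_l(\tau)\le\tan\tau$, it follows that $pa_l(\tau)^2<1$ and $p\tau<1$. The left inequality gives

$$
\exp\Big(p\int_\tau^{t_0}a\,dt\Big)\le\sqrt{1+pa_l(\tau)^2}<\sqrt2 .
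$$

Equation (13) and $b<\cot pt$ now yield $\partial_\tau t\le\sqrt2/\sin p\tau$ along the whole characteristic.

By Eq. (14), $G\le G_0$ on every fast characteristic. Integrating the second equation there over $\tau$ and $\xi$ gives

$$
\int_{-1}^{\xi}H\,d\xi'\le q\,t_*\int_0^\tau G_0\,d\tau' .
$$

Inserting these bounds and Eq. (15) into the first equation, we find

$$
\frac{G}{G_0}\ge1-\frac{\sqrt2\,\pi\lambda^2}{4\cos p\tau}\ge1-\frac{\sqrt2\,\pi}{9\cos1}>0.08 .
$$

Thus $P>0$ in both cases, and Eq. (4) holds for as long as the subfan exists before $t_*$.

### Lifespan and the vacuum point

Fix $t_1<t_*$. The constants below depend on $t_1$ but not on $\xi_1$.

The preceding bounds show that $b-1/(pt)$ is bounded on $(0,t_1]$ and that $a$ is bounded below. The slope $a$ is also bounded above, by Eq. (16) and because $D_+a\le q\bar ya$ when $a>0$ and $t>\pi/2$. By Eq. (11), $c/(1-k\xi)$ then stays between two positive constants. Along a slow characteristic,

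$$
\dot x=R_-+2qc/k,\qquad \dot R_-=-x, \tag{18}
$$

so $x$ and $R_\pm$ are bounded too. Every subfan therefore continues to $t_*$, and by uniqueness the subfans fit together.

As $\xi\to1/k$, we have $c\to0$ uniformly on $(0,t_1]$. Equation (18) then gives $x\to x_r$ and $R_\pm\to\dot x_r$. The subfans thus fill $x_l\le x<x_r$ and join the vacuum continuously.

From Eqs. (6) and (11),

$$
D_+(P/n)=p(b-a)P/n-qQ/n .
$$

Since $b-a<\cot pt+\tan pt$, the quantity $(P/n)\cot pt$ decreases along fast characteristics. It is bounded on the wet edge, so $P=O(tn)$.

Along slow characteristics, $J_-/t$ and $n$ vary only by bounded factors. Then $D_-(J_-Q)=qJ_-P$ gives $Q=O(t^2n)$. At fixed $t$, bounded slopes imply $n=c^{1/k}=O((x_r-x)^{1/k})$. Finally,

$$
\partial_x(R_+-R_+^0)=\frac{P}{\cos pt},\qquad \partial_x(R_--R_-^0)=-\frac{Q}{\sin pt},
$$

and $R_\pm=R_\pm^0$ at $x_r$. This proves Eq. (5) and the limits of the slopes. The limit $-\tan pt$ diverges at $t_*$, which completes the proof of Theorem 1.

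### Bounds along fast characteristics

From here on $\gamma\ge3/2$, so $\lambda\le3/5$, $p\ge5/8$, and $\nu\ge1/2$. In this subsection and the next two, $t\le t_\Omega$. For $t\ge\pi/2$ put $\sigma=t-\pi/2$. Then $\sigma\le\frac\pi2(\sqrt{1+\lambda}-1)\le L/2$, and

$$
\sin\sigma\le0.405,\qquad \tan\sigma\le0.442,\qquad \sec\sigma\le1.094 .
$$

Let $g=1+\lambda\sigma/z$, which satisfies $1\le g\le\min(1/p,L/z)$ and $dg/dt=\lambda L/z^2$. A term-by-term comparison shows that $g\tan\sigma$ is a supersolution of Eq. (17). The lower bound in Eq. (16) therefore extends to

$$
b\ge\frac{\cot t}{p}\qquad(0<t\le t_\Omega). \tag{19}
$$

Fix a fast characteristic. It starts at $x=-\ell$ with sound speed $c_0$, where

$$
\ell=\frac{\sin\nu\tau}{\nu}\le\tau,\qquad c_0=\cos\nu\tau\le\frac\ell2\cot\frac\tau2,\qquad \ell^2+c_0^2\ge1 .
$$

The bound on $c_0$ holds because $\nu\cot\nu\tau$ decreases with $\nu$.

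By Eqs. (11) and (19), $c\le c_0$ before $\pi/2$ and $c\le c_0\sec\sigma$ afterward. The path obeys $\ddot x+x=f$ with $f=2qcb$, and $f>0$ for $t\le\pi/2$. Writing $[y]^+=\max(y,0)$ and using Eqs. (4) and (19), we have

$$
\int2pc\,[-b]^+dt\le0.2c_0,\qquad \int[-f]^+dt\le0.12c_0,\qquad f\le0.55c_0\ \text{ for }t\ge\pi/2 . \tag{20}
$$

The radius $r=(x^2+v_+^2)^{1/2}$ obeys $D_+r=fv_+/r$. While $v_+\ge0$, it can therefore lose at most $0.12c_0$.

*The points with $v_+>0$ form an initial segment, which contains all points with $x\le0$ or $t\le\pi/2$.* Indeed, $v_+\ge0.88c_0$ until $x$ reaches zero. Variation of constants, with $f>0$, gives $v_+>0$ for $t\le\pi/2$. At a first zero $t_f$ of $v_+$, we thus have $t_f>\pi/2$ and $x=r\ge0.88$. After that time,

$$
v_+\le(0.55-0.88)\sin(t-t_f)<0,\qquad x\ge0.88\cos(t-t_f)-0.12>0 .
$$

Finally, Eqs. (11) and (19) give $D_+(v_-\sin t-x\cos t)=2c\,(pb\sin t-\cos t)\ge0$. With the bound on $c_0$, this yields

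$$
-v_-\sin t\le\tfrac12\ell\,(1-\cos\tau)-x\cos t . \tag{21}
$$

### Derivation of Equation (7)

Let $\beta=\Omega\cot\Omega t$, so that $0\le\beta\le1/t$. Define

$$
N=\beta x-v_-,\qquad Z=x+2ca,\qquad qS=x+v_+a=-\partial_tR_+ .
$$

Then $Z=qS-v_-a$, and Eq. (11) gives

$$
D_-(N\sin\Omega t)=qZ\sin\Omega t. \tag{22}
$$

We must show that $N>0$ in every subfan.

*Short times.* By Eq. (12), $Z=t\zeta+O(t^2)$, where

$$
\zeta=\xi+2c\,[(1+p)n-p],\qquad \xi=\frac{1-2pc}{k},\qquad n=c^{1/k}.
$$

Since $d\zeta/dc=2(1+1/k)[(1+p)n-p]$, the minimum of $\zeta$ occurs at $n=p/(1+p)$, where $\zeta=\xi$. This minimum is positive exactly when $C_\gamma>0$, or equivalently when $(1+k)^{1+1/k}<3+k$.

The two sides of this inequality agree at $k=1$. For $k<1$, the logarithmic derivative of the left side is

$$
\int_0^1\frac{\eta\,d\eta}{1+k\eta}\ge\frac1{2+2k}>\frac1{3+k}.
$$

The inequality follows. Hence $C_\gamma>0$, and $N>0$ for small $t$ by Eq. (22).

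**Lemma.** *If $N\ge0$ in a subfan up to a time $t_1\le t_\Omega$, then up to that time $S>0$ at every point of the subfan, off the wet edge, where $v_+>0$.*

*Proof.* We use $x$ as the parameter on the initial segment of a fast characteristic. With $M=-v_-b$, Eqs. (10) and (11) give

$$
v_+^2\,\frac{dS}{dx}=(qS-x)(M-x-pS),\qquad S(-\ell)=0. \tag{23}
$$

First let $\tau>\pi/2$, so that $c_0\le\ell/2$. Variation of constants and Eq. (20) give $x\le-0.914\ell+0.46c_0<-\ell/2$. By Eqs. (11) and (20) and the hypothesis, $-1.2c_0\le v_-\le0$. Equation (19) then gives $M\ge-0.43\ell>x$. So $dS/dx>0$ whenever $S=0$, and $S$ stays positive.

Now let $\tau\le\pi/2$. Let $\rho$ be the maximum of $r$ on the part of the segment with $x\le-\ell/2$. Then $\rho\ge\max(1,\ell)$. Set $\delta=\ell^3/(10\rho^2)$, so that $\delta\le\min(\ell,\ell^3)/10$. We claim that

$$
M<\max(x,\ell/2)\ \text{ for }x\ge0,\qquad M\ge-0.4\,\ell\ \text{ for }x\le q\delta. \tag{24}
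$$

There are four sign combinations to check, two for each inequality.

- If $v_-<0<b$ and $x\ge0$, Eq. (21) gives $-v_-\le\max(x,\ell/2)\tan(t/2)$, while $b<\cot pt<\cot(t/2)$.
- If $b<0<v_-$, then $t>\pi/2$ and $M\le\beta x\,p^{-1}\tan\sigma<x$.
- If $v_-,b>0$ and $x\le q\delta$, then $|M|\le q\delta/(pt^2)\le\ell/10$, because $t\ge\ell$.
- If $v_-,b<0$ and $x\le q\delta$, Eqs. (19) and (21) give $|M|\le p^{-1}\tan\sigma\sec\sigma\,(\ell/2+q\delta\sin\sigma)\le0.774\times0.516\,\ell<0.4\,\ell$.

We now follow $S$ through three ranges of $x$.

On $-\ell\le x\le-\ell/2$ we have $v_+\le\rho$. Whenever $0\le S\le\delta$, Eqs. (23) and (24) give

$$
\frac{dS}{dx}\ge\frac{|x|\,(|x|-\ell/2)}{\rho^2}.
$$

The right side integrates to $5\ell^3/(48\rho^2)>\delta$. So $S$ becomes positive at once, stays positive, and is at least $\delta$ at $x=-\ell/2$.

On $|x|\le\ell/2$ we have $v_+^2\ge(0.88\rho)^2-\ell^2/4>\rho^2/2$. Whenever $0\le S\le\delta$, the right side of Eq. (23) is at least

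$$
-[q\delta-x]^+\,[x+0.4\ell+p\delta]^+-[x]^+\,[\ell/2-x]^+ .
$$

The first term covers $x<qS$ and the second covers $x\ge qS$. Each is a parabolic arch with base at most $\ell/2$, and so with area at most $\ell^3/48$. Hence $S$ can fall below $\delta$ by at most $\ell^3/(12\rho^2)<\delta$, and it stays positive.

On $x\ge\ell/2$, a zero of $S$ would have $v_+^2\,dS/dx=x(x-M)>0$. This is impossible at a first zero. ∎

*Conclusion.* Suppose that $N$ first vanishes in a subfan at a time $t_1\le t_\Omega$. The point is not on the wet edge, where $N=|x_l|(\nu\cot\nu t-\Omega\cot\Omega t)>0$. At this point $v_-=\beta x$.

- If $x\ge0$, then $v_+>v_-\ge0$, so $S>0$ by the Lemma. For $a\le0$ we get $Z\ge qS>0$. For $a>0$ we get $Z=x+2ca>0$.
- If $x<0$, then $v_+>0\ge v_-$. Hence $S>0$ and $a=(qS-x)/v_+>0$, so $Z\ge qS>0$.

In both cases Eq. (22) makes $N$ strictly increasing at its first zero. This contradiction proves Eq. (7), and the Lemma now applies up to $t_\Omega$.

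### The horizon curve

By Eq. (7), every slow SH has $x>0$ and $t<t_\Omega$. There $v_+=2c>0$, and the Lemma gives

$$
D_-v_-=-px-q^2S<0. \tag{25}
$$

Equation (7) also says that $x/\sin\Omega t$ decreases strictly along slow characteristics from its initial value $\xi/\Omega$. Those with $\xi\le0$ therefore have $x<0$ and $v_-<0$. Those with $\xi>0$ start with $v_->0$ and have $v_-<0$ at $t_\Omega$. By Eq. (25), each of them meets exactly one slow SH, and this point depends smoothly on $\xi$.

Since $v_-=0$ at that point, its position obeys $dx/d\xi=J_->0$. As $\xi\to0$ the point tends to $(0,0)$, because $v_-<0$ on $\xi=0$ for all $0<t\le t_\Omega$. As $\xi\to1/k$ it tends to $(1/k,\pi/2)$, by Eq. (18). This proves part a).

Equations (4) and (19) give $\partial_xv_-=qa+pb>\cot t-q\tan pt$. The slow SH is thus unique on the interval in part b), and by Eq. (25) it moves with velocity

$$
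\dot x_{\rm SH}=\frac{x+2qca}{qa+pb}>0 .
$$

For small $t$, smoothness in $(t,\xi)$ places it at $\xi=O(t)$, where $x=O(t^2)$ and $c=1/(2p)+O(t)$. Substituting Eq. (12) gives Eq. (8). Fast SHs were excluded above for $t\le\pi/2$, so part b) follows.

At the vacuum point, $v_\pm=k^{-1}\cos t$. By Theorem 1, the slopes of $v_\pm$ there at $t=\pi/2$ are

$$
\kappa_-=p\tan\frac{\pi q}{2}-q\tan\frac{\pi p}{2},\qquad \kappa_+=q\tan\frac{\pi q}{2}-p\tan\frac{\pi p}{2}.
$$

Both are negative, because $p>q$ and $\tan\eta/\eta$ is increasing. Near $(1/k,\pi/2)$, each of $v_\pm$ therefore has no zero in the fluid for $t\le\pi/2$ and exactly one just afterward. This proves part c).

It follows that $t_H>\pi/2$ near $x=1/k$. The end values of $t_H$ are $0$ and $\pi/2$, so its maximum is attained in the interior and lies in $(\pi/2,t_\Omega)$. The intermediate value theorem then gives part d), completing the proof of Theorem 2.

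### The second pair of horizons

Let $\gamma=2$, so that $\Omega=\sqrt3/2$, and let $0\le\sigma<\pi/6$. Let $X(t)$ be the slow characteristic with $X(\pi/2)=-1$. Let $\mathcal D$ be the region $x_l\le x\le X$, $\pi/2\le t<t_*$. Its initial width exceeds $0.267$.

On the base of $\mathcal D$, the Lemma gives $S\ge0$. It also gives $\partial_tR_+\le0$ at earlier times, so $R_+\le2\sqrt{1-x^2/2}\le\sqrt2$. Since $v_-<0$ there, $v_+=(2R_++v_-)/3<1$. Hence $a\ge|x|/v_+>1$ on the base, and $a=a_l>1$ on the wet edge.

For $0\le a\le1$, Eqs. (4) and (10) give

$$
D_+a\ge-\frac74-\frac14\cot\frac{3\pi}8>-\frac6\pi .
$$

So $a$ cannot fall from $1$ to $0$ within a time $\pi/6$, and $a>0$ throughout $\mathcal D$. Wherever $b<0$ we then have $D_-b\ge-1-pb^2$. With Eq. (16), this gives in $\mathcal D$

$$
b\ge-\Omega^{-1}\tan\Omega\sigma,\qquad \partial_xv_-\ge-\Omega\tan\Omega\sigma. \tag{26}
$$

The width of $\mathcal D$ is therefore at least $0.267\cos\Omega\sigma$. Since $x_l\ge-\sqrt2$, we have $X>-1.18$.

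Consider the fast characteristic with $\tau=7\pi/12$, for which $c_0=0.27150\ldots$ and $\ell=1.3610\ldots$. While it lies in $\mathcal D$, Eqs. (4), (11), and (26) give

$$
c\le c_0\left[\frac{\cos(\pi\Omega/12)}{\cos(\pi\Omega/6)}\right]^{2/3}<0.287,\qquad f\le\frac c2\cot\frac{7\pi}{16}<0.03 .
$$

With $\Delta=t-\tau<\pi/12$, variation of constants yields

$$
x\le-\ell\cos\Delta+c_0\sin\Delta+0.03(1-\cos\Delta)<-1.24 ,
$$

so the characteristic never leaves $\mathcal D$. Integrating $D_+R_+=-x$ gives

$$
R_+\ge2c_0+\ell\sin\Delta-c_0(1-\cos\Delta)-0.03(\Delta-\sin\Delta).
$$

The right side exceeds $0.885$ for $\Delta$ close to $\pi/12$. At such times,

$$
v_-=R_+-3c>0.885-0.861>0 .
$$

On the edges of the fan, $v_-=-\cos\nu t<0$ and $v_-=2\cos t<0$. There is thus a slow SH on each side of this characteristic. By Eq. (7) there was none at $t_\Omega=T/\sqrt{12}$, which proves Theorem 3.
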